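\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\Span}{Span}

\title{Independent Arborescences on Convex Sets\\ and with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank, Fujishige, Kamiyama and Katoh \cite{ffkk} left open whether Huck's theorem \cite{huck99} on independent spanning arborescences in acyclic digraphs extends to arborescences that span prescribed convex sets. They proved that it does when no vertex lies in more than three of the sets. We answer the question affirmatively, for any number of sets. Directed cycles are even allowed, provided that their vertices lie in at most two of the sets, and this bound is best possible. The result follows from a theorem with matroid constraints, which for acyclic digraphs contains the vertex-disjoint counterpart of the basic packing theorem of Durand de Gevigney, Nguyen and Szigeti \cite{dns}.

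In the acyclic case we also show that the arc sets of the solutions are the bases of a matroid, and that a cheapest solution can be computed in polynomial time.
\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a finite digraph. Parallel arcs are allowed, loops are not, and all paths and cycles are directed. An \emph{$r$-arborescence} is a subgraph $T$ of $D$ that is an oriented tree in which every vertex is reachable from $r$. For $v\in V(T)$, we write $T[v]$ for the path of $T$ from $r$ to $v$.
\medskip

Edmonds' theorem on arborescences can be stated in terms of paths.

\begin{theo}[Edmonds \cite{edmonds}]\label{thm:edmonds}
A digraph has $k$ arc-disjoint spanning $r$-arborescences if and only if it has $k$ arc-disjoint paths from $r$ to each other vertex.
\end{theo}

Two extensions of this theorem concern us. A vertex set $U$ is \emph{convex} if every directed walk with both ends in $U$ stays in $U$. Building on work of Kamiyama, Katoh and Takizawa \cite{kkt}, Fujishige \cite{fujishige} extended Theorem~\ref{thm:edmonds} to arborescences with prescribed roots and prescribed convex vertex sets. In the second extension the vertex sets are constrained by a matroid.

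\begin{theo}[Durand de Gevigney, Nguyen and Szigeti \cite{dns}]\label{thm:dns}
Let $\M$ be a matroid on $S$ whose elements are placed at vertices of $D$, and let $S_X$ be the set of elements placed in $X\subseteq V$. The following are equivalent.
\begin{itemize}
\item There are arc-disjoint arborescences $T_s$ $(s\in S)$, with $T_s$ rooted at the place of $s$, such that $\{s:v\in V(T_s)\}$ is a base for every vertex $v$.
\item Each set $S_{\{v\}}$ is independent, and at least $r_\M(S)-r_\M(S_X)$ arcs enter each non-empty $X\subseteq V$.
\end{itemize}
\end{theo}

Kir\'aly \cite{kiraly} generalised this to the case where each vertex asks for a base of the set of roots from which it is reachable.
\medskip

Much less is known about vertex-disjoint versions. Two paths ending at $v$ are \emph{openly disjoint} if they share no arc, and share no vertex other than $v$ and possibly a common first vertex. Arborescences $T_1,\dots,T_k$ are \emph{independent} if $T_i[v]$ and $T_j[v]$ are openly disjoint whenever $i\ne j$ and $v\in V(T_i)\cap V(T_j)$. Frank conjectured that Theorem~\ref{thm:edmonds} remains true for independent arborescences and openly disjoint paths. Whitty \cite{whitty} proved this for $k=2$, and Huck \cite{huck95} disproved it for every $k\ge3$. For acyclic digraphs the conjecture holds.

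\begin{theo}[Huck \cite{huck99}]\label{thm:huck}
An acyclic digraph has $k$ independent spanning $r$-arborescences if and only if it has $k$ pairwise openly disjoint paths from $r$ to each other vertex.
\end{theo}

Frank, Fujishige, Kamiyama and Katoh \cite{ffkk} studied the vertex-disjoint counterpart of Fujishige's theorem. They proved it for two convex sets in an arbitrary digraph, and for acyclic digraphs in which every vertex lies in at most three of the sets. The general acyclic case was left open; see also \cite{egres}. We know of no later progress on it. We prove the following stronger statement.

\begin{theo}\label{thm:convex}
Let $U_1,\dots,U_k$ be convex sets in a digraph $D$, and let $r_i\in U_i$ be not necessarily distinct vertices. Put $I(v)=\{i:v\in U_i\}$, and suppose that $|I(v)|\le2$ whenever $v$ lies on a cycle. There are independent $r_i$-arborescences $T_i$ with $V(T_i)=U_i$ $(i=1,\dots,k)$ if and only if, for every vertex $v$, there are pairwise openly disjoint paths from $r_i$ to $v$ $(i\in I(v))$.
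\end{theo}

For an acyclic digraph the assumption on cycles is void, so this settles the problem. Theorem~\ref{thm:convex} also contains Whitty's theorem, Theorem~\ref{thm:huck} and both results of \cite{ffkk} just mentioned. By Huck's counterexample, the bound $2$ cannot be raised to $3$.
\medskip

At the end of this section we derive Theorem~\ref{thm:convex} from a result with matroid constraints. Let $S\subseteq V$ be a set of vertices of in-degree $0$, called \emph{roots}. A \emph{matroid system} $\M$ on $(D,S)$ assigns to every vertex $v$ a matroid $\M_v$ on a set $R_v\subseteq S$, where $\M_s$ is the free matroid on $\{s\}$ for each root $s$. We denote the rank function and the span operator of $\M_v$ by ${\rm rk}_v$ and $\Span_v$, and we put $k_v={\rm rk}_v(R_v)$. The system is \emph{coherent} if, for every arc $uv$,
\begin{equation}\label{eq:coherent}
R_u\subseteq R_v\quad\text{and}\quad \Span_u(Q)\subseteq\Span_v(Q)\ \text{ for all }Q\subseteq R_u.
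\end{equation}
Thus new roots may become available along an arc, and dependences among the old ones persist.

A \emph{$v$-fan} is a family of paths ending at $v$, any two of which have only $v$ in common. An \emph{$\M$-basic independent family} consists of an $s$-arborescence $T_s$ for each $s\in S$ such that, for every vertex $v$, the set $B_v=\{s:v\in V(T_s)\}$ is a base of $\M_v$ and the paths $T_s[v]$ $(s\in B_v)$ form a $v$-fan. We can now state the main theorem.

\begin{theo}\label{thm:main}
Let $\M$ be a coherent matroid system on $(D,S)$. Suppose that $\M_v$ has at most two non-loop elements whenever $v$ lies on a cycle. The following are equivalent.
\begin{itemize}
\item[(a)] There is an $\M$-basic independent family.
\item[(b)] For every $v\in V\setminus S$ there are a base $B$ of $\M_v$ and a $v$-fan $(P_s)_{s\in B}$ in which $P_s$ starts at $s$.
\item[(c)] For every $v\in V\setminus S$ there are a base $B$ of $\M_v$ and a $v$-fan $(P_s)_{s\in B}$ in which $P_s$ starts at a vertex $u_s$ that is not reachable from $v$ and satisfies $s\in R_{u_s}$.
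\end{itemize}
\end{theo}

For a single matroid we obtain the following.

\begin{cor}\label{cor:matroid}
Let $D$ be acyclic, let $\N$ be a matroid on $S$, and let $R_v$ be the set of roots from which $v$ is reachable. Let $b:V\setminus S\to\mathbb Z_+$ satisfy $b(u)\ge b(v)$ for every arc $uv$ of $D-S$. Call $B\subseteq R_v$ \emph{suitable for $v$} if it is independent in $\N$ and has size $\min\{b(v),r_\N(R_v)\}$.

There are independent $s$-arborescences $T_s$ $(s\in S)$ such that $\{s:v\in V(T_s)\}$ is suitable for every $v\notin S$ if and only if every $v\notin S$ has a $v$-fan whose first vertices form a suitable set.
\end{cor}

\begin{proof}
For $v\notin S$, let $\M_v$ be the matroid on $R_v$ with rank function $\min\{b(v),r_\N(\cdot)\}$. Consider an arc $uv$ of $D-S$ and a set $Q\subseteq R_u$. If $r_\N(Q)\ge b(u)$, then $\Span_v(Q)=R_v$. Otherwise $\Span_u(Q)=\Span_\N(Q)\cap R_u\subseteq\Span_v(Q)$. For arcs leaving $S$, (\ref{eq:coherent}) is immediate. So the system is coherent and Theorem~\ref{thm:main} applies.
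\end{proof}

For $b\equiv r_\N(S)$, this is the vertex-disjoint counterpart, in acyclic digraphs, of Kir\'aly's theorem and hence of Theorem~\ref{thm:dns}.
\medskip

Our matroid constraints are modelled on Theorem~\ref{thm:dns}, and our proof shares a feature with the one in \cite{dns}: a vertex reached by an arborescence is regarded as holding a parallel copy of its root, and spans decide which copies are worth passing on. A copy does not record the route by which it arrived. This is harmless for arc-disjointness, but independence depends on the whole route. We therefore give weights to the copies. Each vertex takes a heaviest base of copies from distinct in-neighbours, and the dual solution of this matroid intersection problem supplies the weights of its own copies. For any two roots, the difference of their weights then decreases along one arborescence and increases along the other, which keeps the paths apart.

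Certifying the independence of two trees by a monotone numbering goes back to Itai and Rodeh \cite{ir}. The inequalities (L2) below describe the open sectors of tropical convexity \cite{ds}, although we use no result of that theory. Strong components are treated one at a time, as in H\"orsch and Szigeti \cite{hs}. Inside a component we use the directed numberings of Cheriyan and Reif \cite{cr}.
\medskip

We close the section by deducing the result on convex sets.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The paths $T_i[v]$ show necessity. For sufficiency, we build a digraph $D'$ from $D$. Add new roots $s_1,\dots,s_k$ and the arcs $s_ir_i$. For an arc $a=uv$ of $D$, let
\[J_a=\{i: r_i=u,\ v\in U_i\}.\]
If $J_a\neq\emptyset$, replace $a$ by a new vertex $z_a$, the arc $z_av$ and the arcs $s_iz_a$ $(i\in J_a)$. Let $\M_{z_a}$ be the free matroid on $\{s_i:i\in J_a\}$.

For $v\in V$, let $R_v$ consist of those $s_i$ for which $v$ is reachable from $r_i$ in $D$. By hypothesis it contains every $s_i$ with $i\in I(v)$. In $\M_v$ these elements are coloops and all other elements are loops. By convexity, a loop of $\M_u$ is a loop of $\M_v$ for every arc $uv$ of $D$. Hence the system is coherent. Every cycle of $D'$ is a cycle of $D$, so the assumption on cycles in Theorem~\ref{thm:main} holds.
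\medskip

We verify (c). It is clear for the vertices $z_a$. Let $v\in V$, let $P_i$ $(i\in I(v))$ be the given paths, and let $K$ be the strong component of $v$ in $D$. By convexity, $I(w)=I(v)$ for all $w\in K$.

Consider an arc $a=uw$ of $P_i$ with $w\in K$. If $a$ is the first arc of $P_i$, then $i\in J_a$. Otherwise $J_a=\emptyset$. Indeed, $j\in J_a$ would give $j\in I(v)$, and the first vertex of $P_j$ would be an inner vertex of $P_i$, which is impossible.

We define a path $P'_i$ of $D'$. If $r_i=v$, it is the arc $s_iv$. Otherwise let $a=uw$ be the earliest arc of $P_i$ with head in $K$; all later vertices of $P_i$ lie in $K$. The path $P'_i$ starts with $z_aw$ if $a$ is the first arc of $P_i$, and with $uw$ if it is not. It then follows $P_i$ to $v$. In each case the first vertex of $P'_i$ has $s_i$ in its ground set and is not reachable from $v$ in $D'$. Since the paths $P_i$ are openly disjoint, the paths $P'_i$ form a $v$-fan. This proves (c).
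\medskip

Let $T'_1,\dots,T'_k$ be the family given by Theorem~\ref{thm:main}. Then $V(T'_i)\cap V=U_i$. Moreover,
\begin{equation}\label{eq:avoid}
\text{if $i,j\in I(v)$ and $r_i\ne v$, then $r_i$ does not lie on $T'_j[v]$.}
\end{equation}
For otherwise $T'_j[v]$ leaves $r_i$ by an arc $r_iw$ of $D$. Here $w\in U_i$ by convexity, so this arc was replaced, a contradiction.

By (\ref{eq:avoid}) with $j=i$, for $v\in U_i\setminus\{r_i\}$ the path $T'_i[v]$ has the form $s_i,z_a,w,\dots,v$, where $a=r_iw$. Replacing its first two arcs by $a$ gives a path of $D$ from $r_i$ to $v$. These paths, together with $r_i$, form an $r_i$-arborescence $T_i$ on $U_i$.

Let $i,j\in I(v)$ be distinct. A common arc of $T_i[v]$ and $T_j[v]$ would give a common vertex of $T'_i[v]$ and $T'_j[v]$ other than $v$. Suppose that $T_i[v]$ and $T_j[v]$ share a vertex $w\neq v$ that is not the first vertex of, say, $T_j[v]$. Then $w$ lies on $T'_j[v]$, and hence not on $T'_i[v]$. So $w=r_i$, contrary to (\ref{eq:avoid}). Thus $T_1,\dots,T_k$ are independent.
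\end{proof}

\section{Proof of the main theorem}

Two of the implications are immediate.

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem~\ref{thm:main}]
For the first implication take $B=B_v$ and $P_s=T_s[v]$. For the second take $u_s=s$. This vertex has in-degree $0$, so it is not reachable from $v$.
\end{proof}

For the remaining implication we need Frank's weight splitting theorem.

\begin{theo}[Frank \cite{frank}]\label{thm:split}
Let $\N_1$ and $\N_2$ be matroids on $\Omega$, let $c:\Omega\to\mathbb R$, and let $F$ have maximum $c$-weight among their common bases. Then $c=c_1+c_2$ for some $c_1,c_2:\Omega\to\mathbb R$ such that $F$ is a base of maximum $c_j$-weight in $\N_j$ for $j=1,2$.
\end{theo}

Let $S\subseteq W\subseteq V$. A \emph{labelling} of $W$ gives each $v\in W$ a base $B_v$ of $\M_v$ and a weight function $x_v:R_v\to\mathbb R$. For $v\in W\setminus S$ and $s\in B_v$, it also specifies a \emph{parent} $p_s(v)\in W$, which is an in-neighbour of $v$ with $s\in B_{p_s(v)}$. We require the following.
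\begin{itemize}
\item[(L1)] Every $t\in R_v\setminus B_v$ lies in $\Span_v(\{s\in B_v:x_v(s)>x_v(t)\})$.
\item[(L2)] If $u=p_s(v)$ and $t\in R_u\setminus\{s\}$, then
\[x_u(s)-x_u(t)>x_v(s)-x_v(t).\]
\item[(L3)] If $s\in B_v$, then repeated application of $p_s$ leads from $v$ to $s$.
\end{itemize}
The weights are subject only to finitely many strict inequalities. Hence a sufficiently small perturbation of the weights of a labelling gives a labelling again.
\medskip

We prove three claims. The first shows that it is enough to label $V$.

\begin{claim}\label{cl:label}
If $V$ has a labelling, then there is an $\M$-basic independent family.
\end{claim}

\begin{proof}
Let $T_s$ have vertex set $\{v:s\in B_v\}$, with one arc from $p_s(v)$ to $v$ for each of its vertices $v\neq s$. By (L3), it is an $s$-arborescence.

Suppose that $s,t\in B_v$ are distinct and that $w\ne v$ lies on both $T_s[v]$ and $T_t[v]$. Then $s,t\in R_w$. By (\ref{eq:coherent}), the number $\delta(u)=x_u(s)-x_u(t)$ is defined for every vertex $u$ reachable from $w$. By (L2), $\delta$ strictly decreases from $w$ to $v$ along $T_s$, and strictly increases from $w$ to $v$ along $T_t$. This is a contradiction.
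\end{proof}

The next claim is the central step. Its hypothesis does not refer to the bases and parents chosen so far.

\begin{claim}\label{cl:extend}
Let $W$ have a labelling, let $v\notin W$ and put $k=k_v$. Suppose that $v$ has distinct in-neighbours $u_1,\dots,u_k\in W$ such that a base of $\M_v$ can be formed by taking one element from each $R_{u_i}$. Then $W\cup\{v\}$ has a labelling, with the same bases and parents on $W$.
\end{claim}

\begin{proof}
If $k=0$, take $B_v=\emptyset$ and $x_v=0$. So let $k\ge1$. Put
\[\Omega=\{(i,t):1\le i\le k,\ t\in R_{u_i}\},\qquad c(i,t)=x_{u_i}(t),\]
and call $(i,t)$ a \emph{copy} of $t$. A subset of $\Omega$ is independent in $\N_1$ if its first coordinates are distinct. It is independent in $\N_2$ if its second coordinates are distinct and form an independent set of $\M_v$. By hypothesis both matroids have rank $k$ and they have a common base. Let $F=\{(i,s_i):1\le i\le k\}$ be a common base of maximum $c$-weight. Define
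\[B_v=\{s_1,\dots,s_k\},\qquad p_{s_i}(v)=u_i.\]

We first show that $s_i\in B_{u_i}$. Suppose not, and let
\[Q=\{t\in B_{u_i}:x_{u_i}(t)>x_{u_i}(s_i)\}.\]
By (L1) and (\ref{eq:coherent}), $s_i\in\Span_v(Q)$. Since $s_i\notin\Span_v(B_v-s_i)$, some $t\in Q$ lies outside $\Span_v(B_v-s_i)$. Replacing $(i,s_i)$ by $(i,t)$ then gives a heavier common base, a contradiction. So the parents are admissible, and (L3) holds at $v$.
\medskip

Take $c=c_1+c_2$ as in Theorem~\ref{thm:split}. For $t\in R_v$, let $y(t)$ be the largest $c_2$-weight of a copy of $t$. If $t$ has no copy, let $y(t)$ be the minimum of $c_2$ on $\Omega$. Replacing $(i,s_i)$ in $F$ by another copy of $s_i$ gives a base of $\N_2$, so $y(s_i)=c_2(i,s_i)$. If $B_v-s_i+t$ is a base of $\M_v$, then replacing $(i,s_i)$ by any copy of $t$ also gives a base of $\N_2$. Hence
\begin{equation}\label{eq:dual1}
y(s_i)\ge y(t)\quad\text{if $t\in R_v\setminus B_v$ and $B_v-s_i+t$ is a base of $\M_v$.}
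\end{equation}
Since $F$ has maximum $c_1$-weight in $\N_1$, every $t\in R_{u_i}$ satisfies
\[x_{u_i}(s_i)-y(s_i)=c_1(i,s_i)\ge c_1(i,t)=x_{u_i}(t)-c_2(i,t)\ge x_{u_i}(t)-y(t).\]
In other words,
\begin{equation}\label{eq:dual2}
x_{u_i}(s_i)-x_{u_i}(t)\ge y(s_i)-y(t)\quad\text{for all }t\in R_{u_i}\setminus\{s_i\}.
\end{equation}

It remains to make these inequalities strict. Increase each of the $k$ weights $x_{u_i}(s_i)$ by $2\varepsilon$, where $\varepsilon>0$ is small enough for $W$ to remain labelled. Let $x_v=y+\varepsilon$ on $B_v$, and $x_v=y$ elsewhere.

As the vertices $u_i$ are distinct, the left side of (\ref{eq:dual2}) grows by exactly $2\varepsilon$. Passing from $y$ to $x_v$ increases its right side by at most $\varepsilon$. This gives (L2) at $v$. An element $t\in R_v\setminus B_v$ is spanned by those $s_i$ for which $B_v-s_i+t$ is a base. By (\ref{eq:dual1}), all of them satisfy $x_v(s_i)>x_v(t)$. This gives (L1) at $v$.
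\end{proof}

The last claim is needed only when $D$ has cycles. It is a form of the directed $s$--$t$ numbering of \cite{cr}. We include a proof, which follows the rubber band method of \cite{llw,cr}.

\begin{claim}\label{cl:number}
Let $K$ and $N$ be disjoint vertex sets and let $\varphi:N\to[-\lambda,\lambda]$. Suppose that every $v\in K$ has a $v$-fan of two paths that start at vertices of $N$ with different values of $\varphi$ and otherwise lie in $K$. Then $\varphi$ extends to a map $K\cup N\to[-\lambda,\lambda]$ such that every $v\in K$ has in-neighbours $u,u'\in K\cup N$ with $\varphi(u)>\varphi(v)>\varphi(u')$.
\end{claim}

\begin{proof}
Give a weight $\omega_a\ge0$ to each arc $a$ from $K\cup N$ to $K$. Consider the linear system
\[\sum_{a=uv,\ u\in K\cup N}\omega_a\bigl(\varphi(v)-\varphi(u)\bigr)=0\qquad(v\in K)\]
in the unknowns $\varphi(v)$, $v\in K$. Suppose that every vertex of $K$ is reachable from $N$ by arcs of positive weight. Then the maximum and the minimum of any solution are attained on $N$. Applied with zero values on $N$, this shows that the system is non-singular. Its solution lies in $[-\lambda,\lambda]$ and is given by rational functions of $\omega$.

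Fix $v\in K$. Let $P,P'$ be its two paths and let $w,w'$ be the vertices preceding $v$ on them. Extend the disjoint paths $P-v$ and $P'-v$ to a family of vertex-disjoint arborescences rooted in $N$ and covering $K$. Give weight $1$ to their arcs and weight $0$ to all other arcs. For these weights the system is non-singular, and $\varphi(w)$ and $\varphi(w')$ are the values at the first vertices of $P$ and $P'$. Hence the rational function $\varphi(w)-\varphi(w')$ is not identically zero.

Choose strictly positive weights at which none of these $|K|$ rational functions vanishes. Then each $\varphi(v)$, $v\in K$, is an average with positive coefficients of values that are not all equal. So one of these values is larger than $\varphi(v)$ and one is smaller.
\end{proof}

We now put the claims together.

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}]
Label $S$ by $B_s=\{s\}$ and $x_s=0$. We add the remaining strong components in topological order. Let $W$ be the set labelled so far and let $K$ be the next component. All in-neighbours of $K$ outside $K$ lie in $W$.

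Suppose first that $K=\{v\}$. In the fan given by (c), the vertices preceding $v$ are distinct. By (\ref{eq:coherent}), the one on $P_s$ has $s$ in its ground set. So Claim~\ref{cl:extend} applies.
\medskip

Now let $|K|\ge2$. By (\ref{eq:coherent}), all vertices of $K$ have the same matroid $\M_K$, and by assumption it has at most two non-loop elements. If its rank is $0$, Claim~\ref{cl:extend} applies to each vertex of $K$. If its rank is $1$, then (c) and (\ref{eq:coherent}) give an arc $uv$ entering $K$ such that $R_u$ contains a non-loop of $\M_K$. We label $v$ by Claim~\ref{cl:extend}. The other vertices of $K$ are then labelled in the same way, following a spanning $v$-arborescence of $D[K]$.
\medskip

In the remaining case $\M_K$ consists of two coloops $s,t$ and possibly some loops. Let $N$ be the set of in-neighbours $u\notin K$ of $K$ for which $R_u$ meets $\{s,t\}$. For $u\in N$ we have
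\begin{equation}\label{eq:coloop}
R_u\cap\{s,t\}\subseteq B_u.
\end{equation}
Indeed, $B_u$ spans $R_u$ in $\M_K$ by (\ref{eq:coherent}), and a coloop is spanned only by sets containing it.

For $u\in N$ with $s,t\in R_u$, put $\varphi(u)=x_u(s)-x_u(t)$. After a small perturbation of the weights, these values are distinct. Choose $\lambda>0$ larger than all their absolute values. For the other $u\in N$, put $\varphi(u)=\lambda$ if $s\in R_u$, and $\varphi(u)=-\lambda$ if $t\in R_u$.

Let $v\in K$. Shorten the paths $P_s$ and $P_t$ given by (c) so that each starts at its last vertex outside $K$. The new first vertices are distinct members of $N$, one with $s$ and the other with $t$ in its ground set. Their values are neither both $\lambda$ nor both $-\lambda$, so they differ. By Claim~\ref{cl:number}, we can extend $\varphi$ to $K$ and choose in-neighbours $p_s(v),p_t(v)\in K\cup N$ with
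\[\varphi(p_s(v))>\varphi(v)>\varphi(p_t(v))\qquad(v\in K).\]
For $v\in K$, define $B_v=\{s,t\}$ and
\[x_v(s)=\tfrac12\varphi(v),\qquad x_v(t)=-\tfrac12\varphi(v),\qquad x_v(\ell)=L\ \text{ for each loop $\ell$ of $\M_K$},\]
where $L$ is a large constant.

We check that this is a labelling; by symmetry it suffices to consider the parents for $s$. Let $u=p_s(v)$. As $\varphi(u)>-\lambda$, we have $s\in B_u$, using (\ref{eq:coloop}) if $u\in N$. Condition (L1) holds because all elements outside $B_v$ are loops. Condition (L3) holds because $\varphi$ strictly increases under $p_s$ until we leave $K$. If $t\in R_u$, then (L2) for $t$ reads $\varphi(u)>\varphi(v)$. For a loop $\ell\in R_u$ of $\M_K$, (L2) reduces to the same inequality when $u\in K$, and it holds for large $L$ when $u\in N$.
\medskip

Thus $V$ has a labelling, and Claim~\ref{cl:label} completes the proof.
\end{proof}

\section{Polyhedral aspects}

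In this section and the next, $D$ is acyclic and $\M$ is a coherent matroid system on $(D,S)$. We describe the arc sets of the $\M$-basic independent families by means of the following classical result.

\begin{theo}[Rado \cite{rado}, Perfect \cite{perfect}]\label{thm:rado}
Let $(R_u)_{u\in N}$ be subsets of the ground set of a matroid with rank function $r$. The sets $X\subseteq N$ for which $(R_u)_{u\in X}$ has an independent system of distinct representatives are the independent sets of a matroid on $N$. The rank of $X$ in this matroid is
\[\min_{Z\subseteq X}\Bigl(|Z|+r\Bigl(\,\bigcup_{u\in X\setminus Z}R_u\Bigr)\Bigr).\]
\end{theo}

For $v\notin S$, apply this theorem to $\M_v$ and the set $N^-(v)$ of in-neighbours of $v$. Replace each $u\in N^-(v)$ by parallel copies, one for each arc from $u$ to $v$. We obtain a matroid $\N_v$, of rank at most $k_v$, on the set $A_v$ of arcs entering $v$.

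\begin{theo}\label{thm:poly}
An $\M$-basic independent family exists if and only if
\begin{equation}\label{eq:cut}
|Z|+{\rm rk}_v\Bigl(\,\bigcup_{u\in N^-(v)\setminus Z}R_u\Bigr)\ge k_v\quad\text{for all $v\notin S$ and $Z\subseteq N^-(v)$.}
\end{equation}
When (\ref{eq:cut}) holds, the arc sets of these families are exactly the bases of the direct sum of the matroids $\N_v$. The convex hull of their incidence vectors is the set of all $z\in\mathbb R^A_+$ such that
\begin{align*}
z(F)&\le r_{\N_v}(F)&&\text{for all $v\notin S$ and $F\subseteq A_v$},\\
z(A_v)&=k_v&&\text{for all $v\notin S$}.
\end{align*}
\end{theo}

\begin{proof}
By Theorem~\ref{thm:rado}, condition (\ref{eq:cut}) says that each $\N_v$ has rank $k_v$.

An $\M$-basic independent family uses exactly $k_v$ arcs entering a vertex $v\notin S$. Their tails are distinct, and the tail $u$ of the arc in $T_s$ satisfies $s\in R_u$. So these arcs form an independent set of size $k_v$ in $\N_v$. Hence (\ref{eq:cut}) holds, and the arc set of the family is a base of the direct sum.

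Conversely, assume (\ref{eq:cut}) and let $A'$ be a base of the direct sum. The system $\M$ is coherent on the digraph $(V,A')$. There the arcs of $A'\cap A_v$ form a fan as required in Theorem~\ref{thm:main}(c). So $(V,A')$ contains an $\M$-basic independent family. It uses $k_v$ arcs entering each $v\notin S$, and hence all of $A'$.

The last statement is Edmonds' description \cite{edmonds71} of the base polytope of a matroid.
\end{proof}

\section{Algorithmic aspects}

Here the matroids $\M_v$ are accessed through independence oracles.

\begin{theo}\label{thm:alg}
Given rational costs on the arcs, one can find in polynomial time either an $\M$-basic independent family of minimum cost or a pair $(v,Z)$ violating (\ref{eq:cut}).
\end{theo}

\begin{proof}
Matroid intersection tests independence in $\N_v$, and it yields a set $Z$ violating (\ref{eq:cut}) if the rank of $\N_v$ is less than $k_v$. If no such set exists, compute a cheapest base of each $\N_v$ greedily and delete all other arcs. By Theorem~\ref{thm:poly}, any $\M$-basic independent family in the remaining digraph is optimal.

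Now apply Claim~\ref{cl:extend} to the vertices in topological order. The common base $F$ is found by weighted matroid intersection \cite{frank}. We only have to control the size of the weights.

Suppose that the current weights are integers of absolute value at most $L\ge1$. The inequalities (\ref{eq:dual1}) and (\ref{eq:dual2}) form a feasible system of difference constraints on $y$, whose constants are integers of absolute value at most $2L$. A shortest path computation gives an integer solution with entries of absolute value at most $2|S|L$. The last paragraph of the proof of Claim~\ref{cl:extend} works for any solution.

Multiply $y$ and all current weights by $5$, and take $\varepsilon=1$. Each old strict inequality then has slack at least $5$ and loses at most $4$ in the perturbation. So we obtain an integer labelling with weights of absolute value at most $10|S|L+2$. Consequently every weight has $O(|V|\log(|S|+1))$ bits throughout.
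\end{proof}

The procedure never revises a parent. It can therefore be run online: the vertices arrive in topological order, and each is attached to its arborescences without knowledge of the later ones. Combined with the reduction in Section 1, it finds the arborescences of Theorem~\ref{thm:convex} in an acyclic digraph in time polynomial in $k$ and the size of $D$.

\section{Final remarks}

The condition on spans in (\ref{eq:coherent}) cannot be omitted, even for matroids of rank one. Take two roots $s,t$ and the arcs $su$, $tu$, $uv$ and $uw$. Let $R_u=R_v=R_w=\{s,t\}$. Let $s$ and $t$ be parallel in $\M_u$, let $\{s\}$ be the only base of $\M_v$, and let $\{t\}$ be the only base of $\M_w$. Condition (b) of Theorem~\ref{thm:main} holds. However, both arborescences would have to contain $u$, and $\{s,t\}$ is dependent in $\M_u$.

By Huck's counterexample \cite{huck95}, one cannot allow three non-loop elements at the vertices on cycles. We do not know whether it is enough to require that $\M_v$ have rank at most two at these vertices.

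\end{document}
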